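\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cL}{\mathcal{L}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\hK}{\widehat{\mathsf{K}}}
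\newcommand{\hS}{\widehat{\mathsf{S}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Sharp rates for an SAV scheme]{Sharp convergence rates of an SAV scheme for Cahn--Hilliard equations with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic boundary conditions of Cahn--Hilliard type describe the exchange of material between a separating mixture and a wall at a rate $\xi\in[0,\infty]$. Metzger (IMA J.~Numer.~Anal., 2023) discretized these models by a linear finite element scheme with scalar auxiliary variables. He proved convergence, without a rate, for initial data in $H^2$ and $h^4/\tau\to0$. In this paper, we prove error estimates for the same scheme for all initial data of finite energy. They are uniform in $\xi$ and need neither a coupling of $h$ and $\tau$ nor a regularity assumption on the solution. For the quartic potential, the $L^2$-error at positive times is $O(h^2+\tau^{1/4})$ in three dimensions and $O(h^2+\tau^{1/2}|\log\tau|)$ in two. For smooth data it is $O(h^2+\tau^{3/4})$. All three temporal rates are sharp, the last one even for affine data, so the scheme is in general not of first order. A relaxation step restores the order $O(h^2+\tau)$ for all data of finite energy. We also prove that the limits $\xi\searrow0$ and $\xi\nearrow\infty$ are attained with first order, as had been observed numerically.
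\end{abstract}
\maketitle

\section{Introduction}

The separation of a binary mixture in a container $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, is influenced by the wall $\Gamma:=\partial\Omega$, which may adsorb material. Knopf, Lam, Liu, and Metzger \cite{KLLM} model this by
\begin{subequations}\label{eq:model}
\begin{align}
\partial_t\phi&=\Delta\mu, & \mu&=-\Delta\phi+F'(\phi) &&\text{in }\Omega\times(0,T),\\
\partial_t\phi&=\Delta_\Gamma\theta-\beta\dn\mu, & \theta&=-\Delta_\Gamma\phi+G'(\phi)+\dn\phi &&\text{on }\Gamma\times(0,T),\\
\dn\mu&=\xi(\beta\theta-\mu) &&&&\text{on }\Gamma\times(0,T),\label{eq:robin}
\end{align}
\end{subequations}
with $\phi(0)=\phi_0$. Here $F$ and $G$ are double-well potentials, $\beta>0$ is a weight, and $\xi\in[0,\infty]$ is the adsorption rate. As in \cite{M}, the other physical constants are set to one. The value $\xi=0$ gives the model of Liu and Wu \cite{LW}. For $\xi=\infty$, condition \eqref{eq:robin} means $\beta\theta=\mu$, which is the model of Goldstein, Miranville, and Schimperna \cite{GMS}. Both limits were justified in \cite{KLLM}, with rates of order at most $1/2$ in $\xi$ and $1/\xi$; see \cite{LvWu} for singular potentials. The computations in \cite{KLLM,M} show order one.

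The scalar auxiliary variable (SAV) approach \cite{SXY} yields linear, energy stable schemes by treating the square root of the potential energy as a separate unknown. Metzger \cite{M} applied it to \eqref{eq:model} on convex polytopes. His main result, \cite[Theorem 4.3]{M}, states that the discrete solutions converge to the weak solution as $(h,\tau,\xi)\to(0,0,\xi_0)$, provided that $\phi_0\in H^2(\Omega)$ and $h^4/\tau\to0$.

The error estimates for \eqref{eq:model} that we know of concern other schemes and assume a regular exact solution. Finite elements on smooth domains are analysed in \cite{HK,BK,B}, a stabilized time discretization in \cite{BZ}, and finite differences on a periodic strip with $\tau\sim h$ in \cite{XGZ}. For classical boundary conditions, the SAV scheme is of first order for regular data \cite{SX}. A recent estimate without coupling for a related scheme, again for regular solutions, is given in \cite{LLWZ}. For the implicit Euler method and classical boundary conditions, Elliott and Larsson \cite{EL} showed that data in $H^1$ suffice for full order at positive times.

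In this paper, we determine how much of the last result holds for the scheme of \cite{M}. For the quartic potential and every suitably discretized $\phi_0$ of finite energy, Theorem \ref{th:main} gives
\[
\norm{\phi_{\xi_0}(t_n)-\phi^n_{h,\xi}}_{L^2(\Omega)\times L^2(\Gamma)}
\le C\Big(h^2t_n^{-1/4}+\tau t_n^{-3/4}+\rho+\Big|\frac{\xi}{1+\xi}-\frac{\xi_0}{1+\xi_0}\Big|\Big)
\]
for all $h$, $\tau$, $\xi$, and $\xi_0$. An estimate of order $h$ in the energy norm holds for all potentials admitted in \cite{M}. The number $\rho$ is the drift of the auxiliary variables from the values they are meant to represent. It is of order $\tau^{1/4}$ ($d=3$) or $\tau^{1/2}|\log\tau|$ ($d=2$) for data of bounded energy, and of order $\tau^{3/4}$ for data in $C^2(\overline\Omega)$. One would like to drop $\rho$ from the estimate. Theorem \ref{th:lower} shows that this is impossible, since the error in $\phi$ attains each of these three rates. The term does disappear if one adds a relaxation step of the kind introduced by Jiang, Zhang, and Zhao \cite{JZZ}.

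The use of Duhamel's formula with a weakly singular Gronwall lemma follows \cite{EL}. The passage from resolvent estimates to time stepping is that of convolution quadrature \cite{Lu,Th}. The main work is to obtain resolvent estimates uniformly in $\xi$, although $\phi$ and $(\mu,\theta)$ satisfy different boundary conditions.

The paper is organized as follows. Section \ref{sec:scheme} contains the assumptions, the two schemes, and the consequences of energy stability. Section \ref{sec:reg} provides the elliptic, resolvent, and time regularity estimates. The error estimates are proved in Section \ref{sec:rates} and the lower bounds in Section \ref{sec:lower}.

\medskip
\underline{Notation:} We work with pairs $v=(v_\Omega,v_\Gamma)$ in the spaces
\begin{gather*}
\cL:=L^2(\Omega)\times L^2(\Gamma),\qquad \cH^1:=H^1(\Omega)\times H^1(\Gamma),\qquad
\cV:=\{v\in\cH^1: v_\Omega|_\Gamma=v_\Gamma\},\\
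\cH^2:=\{v\in\cH^1: v_\Omega\in H^2(\Omega),\ v_\Gamma\in H^2(\Gamma_i)\text{ on every face }\Gamma_i\text{ of }\Omega\}.
\end{gather*}
Elements of $\cV$ are regarded as single functions. The norms of $\cL$, $\cH^1$, $\cH^2$ are $\norm{\cdot}=\norm{\cdot}_0$, $\norm{\cdot}_1$, $\norm{\cdot}_2$. The products of $\cL$ and $L^2(\Gamma)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$. We set
\begin{gather*}
a(u,v):=\int_\Omega\nabla u_\Omega\cdot\nabla v_\Omega+\int_\Gamma\nG u_\Gamma\cdot\nG v_\Gamma,\qquad Au:=a(u,\cdot),\\
jv:=\beta v_\Gamma-v_\Omega|_\Gamma,\qquad Mv:=(v_\Omega,\beta^{-1}v_\Gamma),\qquad \sigma(\xi):=\tfrac{\xi}{1+\xi}\in[0,1].
\end{gather*}
Note that $jMv=0$ for $v\in\cV$. For $\xi<\infty$ let $\cW_\xi:=\cH^1$ and $b_\xi(w,v):=a(w,v)+\xi(jw,jv)_\Gamma$. For $\xi=\infty$ let $\cW_\infty:=\ker j$ and omit all terms that carry a power of $\xi$.

For a functional $g$ on $\cV$, or on its finite element subspace, we write $|g|_{-l}:=\sup_\psi|g(\psi)|/\norm{\psi}_l$ for $l=0,1$. Elements of $\cL$ act through $(\cdot,\cdot)$. The operator domain $\cD:=\{u\in\cV:|Au|_0<\infty\}$ is dense in $\cL$. All forms are extended bilinearly to complex functions. Constants $c,C>0$ may depend on $\Omega$, $T$, $\beta$, $F$, $G$, and the constants in the assumptions below. They never depend on $h$ or $\tau$ and, outside Section \ref{sec:lower}, not on $\xi$.

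\section{The fully discrete SAV scheme and a relaxed variant}\label{sec:scheme}

A weak solution of \eqref{eq:model} consists of $\phi\in L^\infty(0,T;\cV)$ and $w=(\mu,\theta)\in L^2(0,T;\cW_\xi)$ such that, for almost all $t$,
\begin{subequations}\label{eq:weak}
\begin{align}
(\phi(t)-\phi_0,v)+\int_0^tb_\xi(w,v)\dd s&=0&&\text{for all }v\in\cW_\xi,\label{eq:weak:a}\\
(w(t),\psi)&=a(\phi(t),\psi)+(f(\phi(t)),\psi)&&\text{for all }\psi\in\cV.\label{eq:weak:b}
\end{align}
\end{subequations}
Here $f:=f^\Omega+f^\Gamma$ with $f^\Omega(u):=(F'(u_\Omega),0)$ and $f^\Gamma(u):=(0,G'(u_\Gamma))$. The choices $v=M\psi$ and $v=(0,\eta)$ show that this is the notion of \cite[Theorem 4.3]{M}. We assume the following throughout.
\begin{itemize}
\item[\textbf{(T)}] The time levels are $t_n=n\tau$, $n=0,\dots,N$, with $\tau=T/N$.
\item[\textbf{(S)}] $\Omega$ is a bounded convex polygon or polyhedron. The conforming simplicial meshes $\mathcal T_h$ are quasiuniform, have size $h$, and have at least one interior vertex. $\Gamma$ carries the induced mesh.
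\item[\textbf{(P)}] $F,G\in C^1(\mathbb R)$ are bounded below by a positive constant, and $|F'(x)-F'(y)|\le C(1+x^2+y^2)|x-y|$. The same holds for $G'$.
\item[\textbf{(I)}] $\phi_0\in\cV$, and the discrete initial value $\phi^0$ satisfies $\norm{\phi_0}_1+\norm{\phi^0}_1\le C_0$.
\end{itemize}
These conditions follow from those of \cite{M}. We measure the initial error by
\[
\varepsilon_0:=\sup\{(\phi_0-\phi^0,v): v\in\cH^1,\ \norm{v}_1\le1\}.
\]
For second order in space, and only there, we use a further condition, which the shifted quartic potential satisfies.
\begin{itemize}
\item[\textbf{(P+)}] $F,G\in C^2(\mathbb R)$ and $|F''(x)-F''(y)|\le C(1+|x|+|y|)|x-y|$. The same holds for $G''$.
\end{itemize}

Let $\mathcal X_h\subset\cH^1$ consist of the pairs of continuous, piecewise linear functions. Put $\cV_h:=\mathcal X_h\cap\cV$ and $\cW_{h,\xi}:=\mathcal X_h\cap\cW_\xi$. We write $\Ih$ for nodal interpolation on either set $X\in\{\Omega,\Gamma\}$. The forms $(\cdot,\cdot)_h$ and $b_{h,\xi}$ arise from $(\cdot,\cdot)$ and $b_\xi$ by replacing each product $\int_Xuv$ without derivatives by $\int_X\Ih\{uv\}$. For finite element functions, the standard lumping estimate reads
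\begin{equation}\label{eq:lump}
\Big|\int_X(1-\Ih)\{uv\}\Big|\le Ch^{i+l}\norm{\nabla^iu}_{L^2(X)}\norm{\nabla^lv}_{L^2(X)},\qquad i,l\in\{0,1\}.
\end{equation}
If $u^*$ is the cellwise maximum of $|u|$, then $\norm{u^*}_{L^p(X)}\le C\norm{u}_{L^p(X)}$ with $C$ independent of $p$. We use this tacitly when applying H\"older's inequality to lumped integrals.

Let $Z_h^\Omega$ be the Scott--Zhang projection \cite{SZ}, where the value at each boundary vertex is a weighted mean over an adjacent boundary cell. The same means define a projection $Z_h^\Gamma$ on $\Gamma$. Then $Z_h:=(Z_h^\Omega,Z_h^\Gamma)$ maps $\cV$ to $\cV_h$ and $\cW_\xi$ to $\cW_{h,\xi}$, and $jZ_h=Z_h^\Gamma j$. The local estimates of \cite{SZ} give
\begin{subequations}\label{eq:SZ}
\begin{align}
\norm{u-Z_h^Xu}_{L^p(X)}+h\norm{\nabla Z_h^Xu}_{L^p(X)}&\le Ch\norm{\nabla u}_{L^p(X)},\qquad p\in\{2,6\},\\
\norm{v-Z_hv}+h\norm{v-Z_hv}_1&\le Ch^2\norm{v}_2 .
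\end{align}
\end{subequations}
The second line follows from the first, since $v-Z_hv=(1-Z_h)(v-\Ih v)$.

\begin{lemma}\label{lem:init}
For every $\phi_0\in\cV$ there is $\phi^0\in\cV_h$ with $\norm{\phi^0}_1+h^{-2}\varepsilon_0\le C\norm{\phi_0}_1$.
\end{lemma}
\begin{proof}
Start from $Z_h\phi_0$. For each boundary cell $K$, add that multiple of the hat function at one of its vertices whose integral over $\Gamma$ equals $\int_K(\phi_0-Z_h\phi_0)$. Then correct the resulting error in the same way on each $K\in\mathcal T_h$, using integrals over $\Omega$ and an interior vertex at distance at most $Ch$ from $K$. This second step does not change the trace. Both corrections have $\cL$-norm at most $Ch\norm{\phi_0}_1$, so an inverse estimate bounds $\norm{\phi^0}_1$. On $\Gamma$ and on $\Omega$, the final error is a sum of functions of mean zero. Their supports lie in patches of diameter $Ch$ with bounded overlap, and their squared $L^2$-norms sum to at most $Ch^2\norm{\phi_0}_1^2$. Poincar\'e's inequality on the patches gives the bound on $\varepsilon_0$.
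\end{proof}

For $u,\psi\in\cV_h$ let $E_h^\Omega(u):=\int_\Omega\Ih\{F(u)\}$ and $f_h^\Omega(u)(\psi):=\int_\Omega\Ih\{F'(u)\psi\}$. Define $E_h^\Gamma$ and $f_h^\Gamma$ in the same way with $G$.

\begin{lemma}\label{lem:f}
For $u,v$ in a bounded subset of $\cV$,
\begin{equation}\label{eq:lip}
|f^X(u)|_0\le C,\qquad |f^X(u)-f^X(v)|_{-l}\le C\norm{u-v}_{1-l}\quad(l=0,1).
\end{equation}
The same holds for $f_h^X$ on $\cV_h$. If $u\in\cV_h$, the functional $q:=f^X(u)-f_h^X(u)$ on $\cV_h$ satisfies $|q|_{-1}\le Ch$ and $|q|_0\le Ch\norm{\nabla u}_{L^6(X)}$. Under \textup{(P+)}, also $|q|_{-1}\le Ch^2\norm{\nabla u}_{L^6(X)}$.
\end{lemma}
\begin{proof}
Estimate \eqref{eq:lip} follows from (P), H\"older's inequality, and $H^1(X)\subset L^6(X)$. For $X=\Omega$, say, write
\[
q(\psi)=\int_\Omega\big(F'(u)-\Ih F'(u)\big)\psi+\int_\Omega(1-\Ih)\{\psi\,\Ih F'(u)\}.
\]
On each cell, $|F'(u)-\Ih F'(u)|+h|\nabla\Ih F'(u)|\le Ch(1+u^*)^2|\nabla u|$. The right-hand side is bounded by $Ch$ in $L^{6/5}$ and by $Ch\norm{\nabla u}_{L^6}$ in $L^2$. Under (P+), we have $|F'(u)-\Ih F'(u)|\le Ch^2(1+u^*)|\nabla u|^2$, which is bounded by $Ch^2\norm{\nabla u}_{L^6}$ in $L^{6/5}$. The three claims follow if the second integral is estimated by \eqref{eq:lump} with $(i,l)=(0,1)$, $(1,0)$, and $(1,1)$, where $l$ refers to $\psi$.
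\end{proof}

We suppress the indices $h$ and $\xi$ of discrete solutions. Write $\delta\phi^n:=\phi^n-\phi^{n-1}$ and $R_X^n:=E_h^X(\phi^n)^{1/2}$, and let $r^0:=R^0=(R^0_\Omega,R^0_\Gamma)$. One step consists in finding $(\phi^n,w^n,\tilde r^n)\in\cV_h\times\cW_{h,\xi}\times\mathbb R^2$ with
\begin{subequations}\label{eq:scheme}
\begin{align}
(\delta\phi^n,v)_h+\tau b_{h,\xi}(w^n,v)&=0&&\text{for all }v\in\cW_{h,\xi},\label{eq:scheme:a}\\
(w^n,\psi)_h&=a(\phi^n,\psi)+g^n(\psi)&&\text{for all }\psi\in\cV_h,\label{eq:scheme:b}\\
\tilde r_X^n-r_X^{n-1}&=\frac{f_h^X(\phi^{n-1})(\delta\phi^n)}{2R_X^{n-1}}&&\text{for }X\in\{\Omega,\Gamma\},\label{eq:scheme:c}
\end{align}
\end{subequations}
where $g^n:=\sum_Xp_X^nf_h^X(\phi^{n-1})$ and $p_X^n:=\tilde r_X^n/R_X^{n-1}$. The dissipation of this step is
\[
D^n:=\tfrac12a(\delta\phi^n,\delta\phi^n)+\tau b_{h,\xi}(w^n,w^n).
\]
The \emph{original scheme} sets $r^n:=\tilde r^n$. It is the scheme of \cite{M}, with $r^n=(r^n_{h,\xi},s^n_{h,\xi})$ in the notation used there. The \emph{relaxed scheme}, a simple version of the method in \cite{JZZ}, sets
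\begin{equation}\label{eq:relax}
r^n:=R^n\quad\text{if }|R^n|^2\le|\tilde r^n|^2+\tfrac12D^n,\qquad r^n:=\tilde r^n\quad\text{otherwise}.
\end{equation}
Statements refer to both schemes unless one is named. The next lemma is essentially contained in \cite{M}.

\begin{lemma}\label{lem:energy}
Problem \eqref{eq:scheme} has a unique solution, and $\frac12a(\phi^n,\phi^n)+|r^n|^2$ does not increase. Moreover, $c\le R_X^n\le C$ and
\begin{equation}\label{eq:energy}
\norm{\phi^n}_1+|r^n|+|\tilde r^n|+\sum_{k=1}^ND^k\le C,\qquad \norm{\delta\phi^n}_1^2+\tau^{-1/2}\norm{\delta\phi^n}^2\le CD^n .
\end{equation}
\end{lemma}
\begin{proof}
Choose $v=w^n$ and $\psi=\delta\phi^n$, and multiply \eqref{eq:scheme:c} by $2\tilde r_X^n$. This gives
\[
\tfrac12a(\phi^n,\phi^n)+|\tilde r^n|^2+|\tilde r^n-r^{n-1}|^2+D^n=\tfrac12a(\phi^{n-1},\phi^{n-1})+|r^{n-1}|^2 .
\]
The rule \eqref{eq:relax} uses up at most $D^n/2$. The choice $v=M1$ shows that $(\phi^n,M1)$ is conserved, so Poincar\'e's inequality applies. The choice $v=M\delta\phi^n$ yields $\norm{\delta\phi^n}^2\le C\tau|a(w^n,M\delta\phi^n)|\le C\tau^{1/2}D^n$. This proves \eqref{eq:energy}, and the bounds on $R_X^n$ follow from (P).

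For a solution $(u,w,\tilde r)$ of the homogeneous linear system, the same tests give $u=0$, $\tilde r=0$, and $a(w,w)=0$. So $w$ is a pair of constants with $(w,\psi)_h=0$ on $\cV_h$. An interior hat function and $\psi=1$ show $w=0$. As the system is square, it is uniquely solvable.
\end{proof}

We define the drift $\rho$ and the rates $\omega_d$ by
\[
\rho:=\max_{n,X}|R_X^n-r_X^n|,\qquad \omega_3(\tau):=\tau^{1/4},\qquad\omega_2(\tau):=\tau^{1/2}(1+|\log\tau|).
\]
A bound of order $\tau^{1/4}$ is implicit in the proof of \cite[Theorem 4.3]{M}.

\begin{lemma}\label{lem:drift}
The original scheme satisfies $\rho\le C\omega_d(\tau)$. There is $\tau_0>0$, independent of $h$ and $\xi$, such that the relaxed scheme satisfies $\rho=0$ for $\tau\le\tau_0$.
\end{lemma}
\begin{proof}
Let $Q_X^n:=E_h^X(\phi^n)-E_h^X(\phi^{n-1})-f_h^X(\phi^{n-1})(\delta\phi^n)$. Expanding $(R_X^n)^2-(R_X^{n-1})^2$ and using \eqref{eq:scheme:c}, we find
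\begin{equation}\label{eq:drift}
(R_X^n-\tilde r_X^n)-(R_X^{n-1}-r_X^{n-1})=\frac{Q_X^n-(R_X^n-R_X^{n-1})^2}{2R_X^{n-1}} .
\end{equation}
Here $|R_X^n-R_X^{n-1}|\le C\norm{\delta\phi^n}$ by \eqref{eq:lip}, and (P) gives
\begin{equation}\label{eq:Q}
|Q_X^n|\le C\int_X\Ih\big\{(1+|\phi^n|^2+|\phi^{n-1}|^2)|\delta\phi^n|^2\big\}.
\end{equation}
H\"older's inequality with exponents $3,2,6$ bounds this by $C\norm{\delta\phi^n}\norm{\delta\phi^n}_1\le C\tau^{1/4}D^n$.

If $d=2$ and $p\ge2$, we have the Sobolev inequalities $\norm{u}_{L^{2p}}^2\le Cp\norm{u}_1^2$ and $\norm{u}_{L^4}^2\le C\norm{u}\norm{u}_1$. Hence
\[
|Q_X^n|\le Cp\norm{\delta\phi^n}^2_{L^{2p/(p-1)}}\le Cp\norm{\delta\phi^n}^{2-4/p}\norm{\delta\phi^n}_{L^4}^{4/p}\le Cp\,\tau^{\frac12-\frac1{2p}}D^n,
\]
and we take $p=2+|\log\tau|$. In both dimensions, the modulus of \eqref{eq:drift} is thus at most $C\omega_d(\tau)D^n$. Summation proves the first claim. If $r^{n-1}=R^{n-1}$, we get $|R^n|^2-|\tilde r^n|^2\le C\omega_d(\tau)D^n$, which is at most $D^n/2$ for small $\tau$. The second claim follows by induction.
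\end{proof}

\section{Regularity in space and time}\label{sec:reg}

We begin with an elliptic estimate that is uniform in $\xi$. The proof adapts the method of \cite[Chapter 3]{G} for convex domains. For related results, see \cite{Le} on the Ventcel problem in nonsmooth domains and \cite{KL} on smooth domains with fixed $\xi$. In this section we assume $0\in\Omega$ and let $\varpi$ be the Minkowski functional of $\Omega$.

\begin{lemma}\label{lem:H2}
Let $y\in\cL$ and $w\in\cW_\xi$ satisfy $b_\xi(w,v)=(y,v)$ for all $v\in\cW_\xi$. Then $w\in\cH^2$ and
\begin{equation}\label{eq:H2}
\norm{w}_{2,\xi}:=\norm{w}_2+\xi^{1/2}\norm{\nG jw}_{L^2(\Gamma)}\le C(\norm{y}+\norm{w}).
\end{equation}
The function $m:=\dn w_\Omega+jw$ satisfies $\norm{m}_{L^2(\Gamma)}^2\le C\norm{w}_1\norm{w}_2$ and
\begin{equation}\label{eq:flux}
jw=(1-\sigma(\xi))m,\qquad a(w,v)+\sigma(\xi)(m,jv)_\Gamma=(y,v)\quad\text{for all }v\in\cH^1 .
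\end{equation}
In particular, taking $\beta=1$ and $\xi=\infty$, we have $\norm{u}_2\le C(|Au|_0+\norm{u})$ for $u\in\cD$.
\end{lemma}
\begin{proof}
Regard $w$ as the solution of the coercive problem $b_\xi(w,v)+(w,v)=(\tilde y,v)$ with $\tilde y:=y+w$. Then $\norm{w}_1\le\norm{\tilde y}$ and $\norm{y}\le2\norm{\tilde y}$.

First let $\xi<\infty$, and consider this problem on a smooth convex domain with smooth $\tilde y$. Alternating use of elliptic regularity on $\Omega$ and on $\Gamma$ shows that $w$ is smooth. With $\lambda:=\dn w_\Omega=\xi jw$, it satisfies $-\Delta w_\Omega=y_\Omega$ and $-\Delta_\Gamma w_\Gamma=y_\Gamma-\beta\lambda$. By \cite[Theorem 3.1.1.1]{G} and convexity,
\[
\int_\Omega|\nabla^2w_\Omega|^2\le\int_\Omega|\Delta w_\Omega|^2+2\int_\Gamma\nG w_\Omega\cdot\nG\lambda .
\]
Since $w_\Omega=\beta w_\Gamma-jw$ on $\Gamma$, the last term equals $2\beta(y_\Gamma-\beta\lambda,\lambda)_\Gamma-2\xi\norm{\nG jw}^2_{L^2(\Gamma)}$. Therefore,
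\[
\norm{\nabla^2w_\Omega}_{L^2(\Omega)}^2+2\xi\norm{\nG jw}_{L^2(\Gamma)}^2+\beta^2\norm{\lambda}_{L^2(\Gamma)}^2\le\norm{y}^2 .
\]
As $\Gamma$ has nonnegative curvature, Bochner's formula gives $\norm{\nG^2w_\Gamma}_{L^2(\Gamma)}\le\norm{\Delta_\Gamma w_\Gamma}_{L^2(\Gamma)}\le2\norm{y}$. These bounds do not depend on the domain, and they extend to $\tilde y\in\cL$ by density.

Now let $\Omega$ be the polytope. Mollify $\varpi$ with an even kernel at scale $1/k$, and let $\Omega_k$ be the set where the result is less than one. These smooth convex domains exhaust $\Omega$. Every compact subset of an open face lies in $\partial\Omega_k$ for large $k$, because $\varpi$ is linear near it. Let $\varpi_k$ be the Minkowski functional of $\Omega_k$. The maps $\Phi_k(x):=x\varpi(x)/\varpi_k(x)$ from $\overline\Omega$ to $\overline{\Omega_k}$ are uniformly bi-Lipschitz. Near almost every point of $\Omega$ and of $\Gamma$, they equal the identity for large $k$.

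Let $w_k$ be the solution on $\Omega_k$ with data $\tilde y\circ\Phi_k^{-1}$. Then $w_k\circ\Phi_k$ solves a uniformly coercive problem on $\cH^1$ whose coefficients are bounded and converge almost everywhere to the original ones. Hence $w_k\circ\Phi_k\rightharpoonup w$ in $\cH^1$. The bounds above pass to the limit on compact subsets of $\Omega$ and of the open faces, which proves \eqref{eq:H2}. Green's formula gives $\dn w_\Omega=\xi jw$, and thus \eqref{eq:flux}.

If $\xi\nearrow\infty$ with $\tilde y$ fixed, the solutions stay bounded in $\cH^2$ and $jw\to0$. They converge weakly to the solution for $\xi=\infty$, and \eqref{eq:H2} and \eqref{eq:flux} persist. The bound on $m$ is the multiplicative trace inequality.
\end{proof}

Put $\kappa_0:=(2T)^{-1/4}$ and $\norm{\psi}_{1,\kappa}^2:=a(\psi,\bar\psi)+\kappa^2\norm{\psi}^2$. The next lemma recovers both chemical potentials from test functions in $\cV$.

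\begin{lemma}\label{lem:w}
For $\kappa\ge\kappa_0$ and $w\in\cH^1$,
\[
\norm{w}\le C\kappa\sup_{\psi\in\cV}\frac{|(w,\psi)|}{\norm{\psi}_{1,\kappa}}+C\kappa^{-1}a(w,\bar w)^{1/2}.
\]
There is $c_0\in(0,1]$ such that, for $\kappa h\le c_0$ and $w\in\mathcal X_h$, the same holds with $\cV_h$ and $(\cdot,\cdot)_h$.
\end{lemma}
\begin{proof}
Let $S$ be the supremum, $\Lambda:=\kappa S+\kappa^{-1}a(w,\bar w)^{1/2}$, and $\chi:=\min\{1,\kappa\operatorname{dist}(\cdot,\Gamma)\}$. With $\lambda:=\kappa_0/(2\kappa)$, we have $\chi\ge c$ on $(1-\lambda)\Omega$. Comparing $w_\Omega$ with $w_\Omega((1-\lambda)\,\cdot)$ and then testing with $\psi=(\chi\bar w_\Omega,0)$, we get
\[
\norm{w_\Omega}_{L^2}^2\le C\int_\Omega\chi|w_\Omega|^2+C\kappa^{-2}a(w,\bar w)\le C\Lambda(\Lambda+\norm{w_\Omega}_{L^2}).
\]
Next take $\psi(x)=\varpi(x)\bar w_\Gamma(x/\varpi(x))$. This extension from $\Gamma$ to $\Omega$ is bounded in $L^2$ and in $H^1$. Hence
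\[
\norm{w_\Gamma}_{L^2}^2\le C\Lambda(\Lambda+\norm{w_\Gamma}_{L^2})+C\norm{w_\Omega}_{L^2}\norm{w_\Gamma}_{L^2},
\]
and $\norm{w}\le C\Lambda$ follows. If $w\in\mathcal X_h$ and $\kappa h\le1$, replace $\psi$ by $Z_h\psi$. By \eqref{eq:lump} and \eqref{eq:SZ}, we have $S\le CS_h+Ch\norm{w}$, where $S_h$ is the discrete supremum. The last term is absorbed if $\kappa h$ is small.
\end{proof}

We turn to the Laplace transform of the linear part of \eqref{eq:weak}. Let
\[
z\in\Sigma:=\{z\in\mathbb C:|\arg z|\le\tfrac{3\pi}4,\ |z|\ge\tfrac1{2T}\},\qquad \kappa:=|z|^{1/4}.
\]
For $U=(u,w)$ and $\Psi=(\psi,v)$ in $\cV\times\cW_\xi$, define
\begin{align*}
\cB(U,\Psi)&:=a(u,\psi)-(w,\psi)-(u,v)-z^{-1}b_\xi(w,v),\\
\tn{U}^2&:=\norm{u}_{1,\kappa}^2+\kappa^{-4}b_\xi(w,\bar w)+\kappa^{-2}\norm{w}^2 .
\end{align*}
Let $\cB_h$ be the lumped version of $\cB$ on $\cV_h\times\cW_{h,\xi}$. Both forms are symmetric and uniformly bounded with respect to $\tn{\cdot}$.

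\begin{lemma}\label{lem:stab}
The problems $\cB(U,\cdot)=L$ and $\cB_h(U,\cdot)=L$ are uniquely solvable. If $|L(\Psi)|\le\tn{\Psi}$, then $\tn{U}\le C$, provided that $\kappa h\le c_0$ in the discrete case. If $|L(\Psi)|\le\norm{\psi}_{1,\kappa}$, then $\norm{u}_{1,\kappa}\le C$ without this restriction.
\end{lemma}
\begin{proof}
The argument is the same for both forms. Testing with $(\bar u,0)$ and $(0,\bar w)$ gives
\[
a(u,\bar u)+z^{-1}b_\xi(w,\bar w)=\overline{L(\bar u,0)}-L(0,\bar w).
\]
Since $|\arg z|\le3\pi/4$, we obtain $a(u,\bar u)+\kappa^{-4}b_\xi(w,\bar w)\le C\tn{U}$. Testing with $(0,\kappa^2M\bar u)$ and using $jMu=0$ yields
\[
\kappa^2\norm{u}^2\le C\kappa^{-2}|a(w,M\bar u)|+C\tn{U}\le C\tn{U}.
\]
Under the second hypothesis on $L$, both bounds hold with $\norm{u}_{1,\kappa}$ in place of $\tn{U}$, which proves the last claim. In general, $|(w,\psi)|\le(a(u,\bar u)^{1/2}+1)\norm{\psi}_{1,\kappa}$. Lemma \ref{lem:w} gives $\kappa^{-2}\norm{w}^2\le C(\tn{U}+1)$, and hence $\tn{U}\le C$.

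For the symmetric form $\cB$, this inf-sup estimate implies solvability. For $\cB_h$ and arbitrary $h$, the case $L=0$ gives $u=0$ and $a(w,\bar w)=0$. Then $w=0$ as in Lemma \ref{lem:energy}.
\end{proof}

Let $\hK(z)g$ be the component $u$ of the solution for $L(\Psi)=g(\psi)$. For $y\in\cV$, put $\hS(z)y:=z^{-1}(y-\hK(z)Ay)$. Since $\cB((y,0),\Psi)=a(y,\psi)-(y,v)$, this is the component $u$ of the solution for $L(\Psi)=-z^{-1}(y,v)$. Define $\hK_h$ and $\hS_h$ in the same way with the lumped forms. All these operators are analytic in $z$. Lemma \ref{lem:stab} gives
\begin{equation}\label{eq:Khat}
\norm{\hK g}_i+\norm{\hK_hg}_i\le C\kappa^{i+l-2}|g|_{-l},\qquad i,l\in\{0,1\},
\end{equation}
where for $\hK_h$ the functional need only be defined on $\cV_h$. We add the index $\xi$ where two rates are compared.

\begin{lemma}\label{lem:res}
For $z\in\Sigma$, $g\in\cL$, and $i\in\{0,1\}$,
\begin{subequations}
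\begin{gather}
\norm{\hK g}_2\le C\norm{g},\qquad \norm{\hS\phi_0}_2+\kappa\norm{\hS\phi_0}_1\le C\kappa^{-3},\label{eq:res:reg}\\
\norm{(\hK-\hK_h)g}_i\le Ch^{2-i}\norm{g},\qquad
\norm{\hS\phi_0-\hS_h\phi^0}_i\le C\kappa^{-3}(h^{2-i}+\kappa^i\varepsilon_0),\label{eq:res:h}\\
\norm{(\hK_\xi-\hK_{\xi_0})g}_{1,\kappa}\le C|\sigma-\sigma_0|\norm{g},\qquad
\norm{(\hS_\xi-\hS_{\xi_0})\phi_0}_{1,\kappa}\le C|\sigma-\sigma_0|\kappa^{-3},\label{eq:res:xi}
\end{gather}
\end{subequations}
where $\sigma:=\sigma(\xi)$ and $\sigma_0:=\sigma(\xi_0)$.
\end{lemma}
\begin{proof}
Let $y\in\cV$, let $U$ solve $\cB(U,\Psi)=L(\Psi):=(g,\psi)-z^{-1}(y,v)$, and put $\Lambda:=\norm{g}+\kappa^{-3}\norm{y}_1$. Lemma \ref{lem:stab} gives $\tn{U-(y/z,0)}\le C\kappa^{-1}\Lambda$. The two equations read $a(u,\psi)=(w+g,\psi)$ and $b_\xi(w,v)=(y-zu,v)$. So Lemma \ref{lem:H2} yields
\begin{equation}\label{eq:N}
\cN(U):=\norm{u}_2+\kappa\norm{u}_1+\kappa^{-2}\norm{w}_{2,\xi}+\kappa^{-1}\norm{w}_1\le C\Lambda .
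\end{equation}
This contains \eqref{eq:res:reg}.

To prove \eqref{eq:res:h}, first let $\kappa h\le c_0$. From \eqref{eq:lump}, \eqref{eq:SZ}, and $jZ_h=Z_h^\Gamma j$ we obtain, term by term,
\begin{equation}\label{eq:cons}
\begin{gathered}
\tn{U-Z_hU}\le Ch\cN(U),\qquad |(\cB-\cB_h)(Z_hU,\Psi_h)|\le Ch\cN(U)\tn{\Psi_h},\\
|(\cB-\cB_h)(Z_hU,Z_hU')|\le Ch^2\cN(U)\cN(U')
\end{gathered}
\end{equation}
for discrete $\Psi_h$ and any $U'$ with $\cN(U')<\infty$. Let $U_h=(u_h,w_h)$ solve $\cB_h(U_h,\cdot)=L$. Lemma \ref{lem:stab} and \eqref{eq:cons} give $\tn{U_h-Z_hU}+\tn{U-U_h}\le Ch\Lambda$. If $U'$ solves $\cB(U',\Psi)=(g',\psi)$ with $\norm{g'}=1$, then
\[
(g',u-u_h)=\cB(U-U_h,U'-Z_hU')+(\cB_h-\cB)\big((U_h-Z_hU)+Z_hU,\,Z_hU'\big).
\]
By \eqref{eq:N} and \eqref{eq:cons}, this is bounded by $Ch^2\Lambda$. Thus $\norm{u-u_h}_i\le Ch^{2-i}\Lambda$, which for $y=0$ is the claim on $\hK$.

For $g=0$ and $y=\phi_0$, the difference $u_h-\hS_h\phi^0$ belongs to the functional $z^{-1}[(\phi^0,v)_h-(\phi_0,v)]$. Its modulus is at most
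\[
C\kappa^{-4}(\varepsilon_0+h^2)\norm{v}_1\le C\kappa^{-2}(\varepsilon_0+h^2)\tn{\Psi}.
\]
Hence $\norm{u_h-\hS_h\phi^0}_i\le C\kappa^{i-3}(\varepsilon_0+h^2)$, and the claim on $\hS$ follows.

Now let $\kappa h>c_0$. The claim on $\hK$ is immediate from \eqref{eq:Khat}, which also gives
\[
\norm{\hS\phi_0-\hS_h\phi^0}_i\le\kappa^{-4}\norm{\phi_0-\phi^0}_i+C\kappa^{i-5}.
\]
We conclude with (I), $\kappa^{-1}\le Ch$, and $\norm{\phi_0-\phi^0}\le C\varepsilon_0^{1/2}\le C(\kappa\varepsilon_0+\kappa^{-1})$.

For \eqref{eq:res:xi}, let $U_0=(u_0,w_0)$ solve the problem with rate $\xi_0$ and the same $L$. Let $U'=(u',w')$ solve the problem with rate $\xi_0$ and a right-hand side $q(\psi)$, where $|q(\psi)|\le\norm{\psi}_{1,\kappa}$. By symmetry, $q(u_0)=L(U')$. Let $m$ and $m'$ belong to $w$ and $w'$ as in Lemma \ref{lem:H2}. By \eqref{eq:flux}, the equations for $U$ and $U'$ extend to all test functions in $\cV\times\cH^1$. We test each with the other solution and subtract:
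\[
q(u-u_0)=z^{-1}\big[\sigma(m,jw')_\Gamma-\sigma_0(m',jw)_\Gamma\big]=z^{-1}(\sigma-\sigma_0)(m,m')_\Gamma .
\]
By \eqref{eq:N}, $\norm{m}_{L^2(\Gamma)}^2\le C\kappa^3\Lambda^2$. From $\tn{U'}\le C$ and Lemma \ref{lem:H2} we get $\norm{w'}_1\le C\kappa^2$ and $\norm{w'}_2\le C\kappa^3$, so $\norm{m'}_{L^2(\Gamma)}^2\le C\kappa^5$. Therefore $\norm{u-u_0}_{1,\kappa}\le C|\sigma-\sigma_0|\Lambda$.
\end{proof}

The next lemma, a variant of the estimates in \cite{Lu}, takes us back to the time domain. For $\widehat P$ analytic on $\Sigma$ with values in a Banach space, and $\partial\Sigma$ oriented upwards, set
\begin{gather*}
P(t):=\frac1{2\pi i}\int_{\partial\Sigma}e^{zt}\widehat P(z)\dd z,\qquad
P_1(t):=\frac1{2\pi i}\int_{\partial\Sigma}e^{zt}\widehat P(z)\frac{\mathrm dz}z,\\
P_1^n:=\frac1{2\pi i}\int_{\partial\Sigma}(1-\tau z)^{-n}\widehat P(z)\frac{\mathrm dz}z
\end{gather*}
for $t>0$ and $n\ge1$. Put $P_1(0):=P_1^0:=0$.

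\begin{lemma}\label{lem:laplace}
Let $\norm{\widehat P(z)}\le\Lambda|z|^{-\alpha}$ on $\Sigma$, with $0\le\alpha\le1$. Then
\begin{subequations}
\begin{align}
\norm{P(t)}+t\norm{P'(t)}+t^{-1}\norm{P_1(t)}&\le C\Lambda t^{\alpha-1}&&(0<t\le T),\label{eq:L1}\\
\norm{P_1(t)-P_1^n}+\norm{P_1^n-P_1^{n-1}}&\le C\Lambda\tau t_n^{\alpha-1}&&(t_{n-1}\le t\le t_n\le T),\label{eq:L2}\\
\sum_{n\ge1}P_1^n\zeta^{n-1}&=\frac1{1-\zeta}\widehat P\Big(\frac{1-\zeta}\tau\Big)&&(|\zeta|\text{ small}).\label{eq:L3}
\end{align}
\end{subequations}
A bound by a sum of such powers gives the sum of the corresponding bounds. If $\alpha>0$, then $\widehat P$ is the Laplace transform of $P$, and $P_1(t)=\int_0^tP$.
\end{lemma}
\begin{proof}
The last statement and \eqref{eq:L3} follow from Cauchy's formula. For \eqref{eq:L1}, move the circular part of the contour to radius $1/(2t)$ and substitute $x=tz$. For $n=1$, \eqref{eq:L2} follows from \eqref{eq:L1} and $P_1^1=\widehat P(1/\tau)$. For $n\ge2$, use radius $1/(2t_n)$, the substitution $x=t_nz$, and
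\[
(1-x/n)^{-n}-e^x=\frac{x^2}{n}\int_0^1s\,(1-sx/n)^{-n-1}e^{(1-s)x}\dd s .
\]
On the two rays, the integrand is at most $(1+|\operatorname{Re}x|/(n+1))^{-n-1}\le C|x|^{-3}$ in modulus. The difference is therefore bounded by $C/(n|x|)$ on the whole contour. This gives $\norm{P_1(t_n)-P_1^n}\le C\Lambda t_n^\alpha/n$. Together with $P_1'=P$ and \eqref{eq:L1}, it bounds the first term in \eqref{eq:L2}. For the second, insert $P_1(t_{n-1})$.
\end{proof}

In this way we obtain $\sK(t)$, $\sS(t)$, $\sK_h(t)$, and $\sS_h(t)$. For $\widehat P=\hK_h$ we write $\sJ_h(t):=P_1(t)$ and $\sJ_h^n:=P_1^n$. To treat two norms at once, fix $\vartheta\in\{0,1\}$ and put
\[
\norm{v}_{(t)}:=\norm{v}+\vartheta t^{1/4}\norm{v}_1,\qquad |g|_{(t)}:=|g|_{-1}+\vartheta t^{1/4}|g|_0 .
\]
By \eqref{eq:lip}, $f^X$ and $f_h^X$ are Lipschitz continuous from $\norm{\cdot}_{(t)}$ to $|\cdot|_{(t)}$ on bounded subsets of $\cV$ and $\cV_h$. Suppose that an operator $O$ satisfies $\norm{Og}_i\le\Lambda t^{-(2+i+l)/4}|g|_{-l}$ for $i,l\in\{0,1\}$. Since $(s+t)^{1/4}\le s^{1/4}+t^{1/4}$, it follows that
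\begin{equation}\label{eq:weight}
\norm{Og}_{(s+t)}\le2\Lambda t^{-3/4}|g|_{(s)}\qquad\text{for all }s\ge0 .
\end{equation}
By \eqref{eq:Khat} and Lemma \ref{lem:laplace}, this applies to $\sK(t)$ and $\sK_h(t)$ with $\Lambda=C$. It also applies to the two differences of $\sJ_h$ in \eqref{eq:L2}, with $t_n$ in place of $t$ and $\Lambda=C\tau$.

We shall use the weakly singular Gronwall lemma (see \cite{EL}). Let $y$ be a finite nonnegative combination of powers $t^{-\alpha}$ with $0\le\alpha\le3/4$. If a bounded function $x\ge0$ satisfies $x(t)\le y(t)+C\int_0^t(t-s)^{-3/4}x(s)\dd s$, then $x\le C'y$. Likewise, for small $\tau$, the inequalities $0\le x_n\le y(t_n)+C\tau\sum_{k=1}^nt_{n-k+1}^{-3/4}x_k$ imply $x_n\le C'y(t_n)$. Both reduce to the classical lemma after three iterations. We decrease $\tau_0$ accordingly.

Additional regularity of the data is expressed by the condition
\begin{equation}\label{eq:Igamma}
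|a(\phi^0,\psi)|\le C\norm{\psi}^\gamma\norm{\psi}_1^{1-\gamma}\qquad\text{for all }\psi\in\cV_h ,
\end{equation}
which for $\gamma=0$ follows from (I). Let $g^+(t):=g^n$ on $(t_{n-1},t_n]$, and define $\phi^+$ and $w^+$ in the same way. With $*$ denoting convolution over $(0,t)$, put
\[
\tilde\phi(t):=\sS_h(t)\phi^0-(\sK_h*g^+)(t).
\]

\begin{lemma}\label{lem:time}
Let $\tau\le\tau_0$ and let \eqref{eq:Igamma} hold with $\gamma\in[0,1]$. Then
\[
\norm{\delta\phi^n}_{(t_n)}+\norm{\tilde\phi(t)-\phi^n}_{(t_n)}\le C\tau t_n^{(\gamma-3)/4}\qquad\text{for }t\in(t_{n-1},t_n].
\]
\end{lemma}
\begin{proof}
Put $q^1:=A\phi^0+g^1$ and $q^k:=g^k-g^{k-1}$ for $k\ge2$. Multiply \eqref{eq:scheme:a} and \eqref{eq:scheme:b} by $\zeta^{n-1}$ and sum. As formal power series modulo $\zeta^N$, the generating functions of $(\phi^n-\phi^0,w^n)$ solve the $\cB_h$-problem with $z=(1-\zeta)/\tau$ and right-hand side $-(1-\zeta)^{-1}\sum_kq^k(\psi)\zeta^{k-1}$. By \eqref{eq:L3} and the definition of $\tilde\phi$,
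\[
\phi^n=\phi^0-\sum_{k=1}^n\sJ_h^{n-k+1}q^k,\qquad \tilde\phi(t)=\phi^0-\sum_{k=1}^n\sJ_h(t-t_{k-1})q^k .
\]
Thus both quantities to be estimated are sums in which one of the differences from \eqref{eq:L2}, with index $n-k+1$, acts on $q^k$.

By \eqref{eq:Igamma}, $|q^1(\psi)|\le C\kappa^{-\gamma}\norm{\psi}_{1,\kappa}$. So Lemma \ref{lem:stab} gives $\norm{\hK_hq^1}_i\le C\kappa^{i-1-\gamma}$, and by \eqref{eq:L2} the term $k=1$ contributes at most $C\tau t_n^{(\gamma-3)/4}$.

For $k\ge2$ we have $|p_X^k-p_X^{k-1}|\le C(\norm{\delta\phi^k}+\norm{\delta\phi^{k-1}})$. For the original scheme, this follows from $|r^k-r^{k-1}|+|R^k-R^{k-1}|\le C\norm{\delta\phi^k}$. For the relaxed scheme, $\rho=0$ and \eqref{eq:scheme:c} even give $|p_X^k-1|\le C\norm{\delta\phi^k}$. With $x_k:=\norm{\delta\phi^k}_{(t_k)}$, we get $|q^k|_{(t_{k-1})}\le C(x_k+x_{k-1})$. By \eqref{eq:weight},
\[
x_n+\norm{\tilde\phi(t)-\phi^n}_{(t_n)}\le C\tau t_n^{(\gamma-3)/4}+C\tau\sum_{k=1}^nt_{n-k+1}^{-3/4}x_k .
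\]
Gronwall's lemma bounds $x_n$. Inserting this bound on the right completes the proof.
\end{proof}

\begin{corollary}\label{cor:drift}
For the original scheme with $\phi^0=\Ih\phi_0$, the following holds.
\begin{enumerate}
\item[(a)] If $\phi_0\in H^2(\Omega)$, then $\varepsilon_0\le Ch^{3/2}$, and $\rho\le C_\alpha\tau^{\alpha}$ for every $\alpha<3/4$.
\item[(b)] If $\phi_0\in\cV\cap\cH^2$, for instance $\phi_0\in C^2(\overline\Omega)$, then $\varepsilon_0\le Ch^2$ and $\rho\le C\tau^{3/4}$.
\item[(c)] If $\phi_0\in\cD$, then $\varepsilon_0\le Ch^2$ and $\rho\le C\tau(1+|\log\tau|)$.
\end{enumerate}
The constants depend on the respective norm of $\phi_0$.
\end{corollary}
\begin{proof}
The quantity $\norm{\phi_0-\phi^0}+h\norm{\phi_0-\phi^0}_1$ is $O(h^2)$ in (b) and (c). In (a) it is $O(h^{3/2})$, by the scaled trace inequality. This bounds $\varepsilon_0$. By an inverse estimate, it also reduces \eqref{eq:Igamma}, for the exponents below, to the same bound for $\phi_0$.

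In (c), this bound holds with $\gamma=1$. In (b), integration by parts on $\Omega$ and on each face gives
\[
|a(\phi_0,\psi)|\le C\norm{\psi}+C\sum_i\norm{\psi}_{L^2(\partial\Gamma_i)}\le C\norm{\psi}^{1/2}\norm{\psi}_1^{1/2},
\]
so $\gamma=1/2$. In (a), every $\gamma\in(0,1/2)$ is admissible. Indeed, $\nG\phi_0\in H^{1/2}(\Gamma_i)\subset H_0^\gamma(\Gamma_i)$, and $\nG$ maps $H^{1-\gamma}(\Gamma_i)$ to $H^{-\gamma}(\Gamma_i)$ \cite[Section 1.4]{G}.

We may assume $\tau\le\tau_0$. Lemma \ref{lem:time} and summation give
\begin{equation}\label{eq:incr}
\norm{\delta\phi^n}_i\le C\tau t_n^{(\gamma-3-i)/4},\qquad\norm{\phi^n-\phi^0}_i\le Ct_n^{(\gamma+1-i)/4}\qquad(i=0,1).
\end{equation}
In \eqref{eq:Q}, write $\phi^k=\phi^0+(\phi^k-\phi^0)$ and use that $\phi^0$ is bounded in $L^\infty$. Then
\[
|Q_X^n|+\norm{\delta\phi^n}^2\le C\norm{\delta\phi^n}^2+Ct_n^{\gamma/2}\norm{\delta\phi^n}\norm{\delta\phi^n}_1\le C\tau^2\big(t_n^{(\gamma-3)/2}+t_n^{\gamma-7/4}\big).
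\]
Summing \eqref{eq:drift}, we get $\rho\le C\tau^{\gamma+1/4}$ if $\gamma\le1/2$, and $\rho\le C\tau(1+|\log\tau|)$ if $\gamma=1$.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

We first construct the weak solution and derive the regularity that the error analysis needs. With $\eta_X^n:=r_X^n/R_X^n-1$, both schemes satisfy, for $\tau\le\tau_0$,
\begin{equation}\label{eq:eta}
|\eta_X^n|\le C\rho,\qquad|p_X^n-1-\eta_X^n|\le C\norm{\delta\phi^n}.
\end{equation}

\begin{lemma}\label{lem:sol}
For every $\phi_0\in\cV$ and $\xi\in[0,\infty]$ there is a unique weak solution. For $0<t\le T$ it satisfies
\begin{gather}
\phi(t)=\sS(t)\phi_0-(\sK*f(\phi))(t),\label{eq:duhamel}\\
t^{-1/4}\norm{\phi(t)-\phi_0}+\norm{\phi(t)}_1+t^{1/4}\norm{\phi(t)}_2\le C.\label{eq:smooth}
\end{gather}
Let $\widehat P$ be one of $\hK$, $\hK-\hK_h$, $\hK_\xi-\hK_{\xi_0}$, and suppose that $\norm{\widehat Pg}_i\le\Lambda\norm{g}$ on $\Sigma$ for some $i\in\{0,1,2\}$. Then
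\begin{equation}\label{eq:conv}
\norm{(P*f(\phi))(t)}_i\le C\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
Run the original scheme with $\phi^0$ from Lemma \ref{lem:init} and let $(h,\tau)\to0$. By Lemma \ref{lem:energy}, $\phi^+$ is bounded in $L^\infty(0,T;\cV)$. By \eqref{eq:scheme:b} and Lemma \ref{lem:w} with $\kappa=\kappa_0$, the function $w^+$ is bounded in $L^2(0,T;\cH^1)$. Lemma \ref{lem:time} gives $\norm{\phi^n-\phi^k}\le C|t_n-t_k|^{1/4}$. Along a subsequence, $\phi^+\to\phi$ in $\cL$ uniformly in time, and $w^+\rightharpoonup w$. Lemmas \ref{lem:f} and \ref{lem:drift} and \eqref{eq:eta} show that $|g^+-f(\phi)|_{-1}\to0$ on $\cV_h$. Moreover, $Z_hv\to v$ in $\cH^1$ for every $v$, because $\cH^2$ contains the operator domain of $b_0$ and is therefore dense. Testing \eqref{eq:scheme} with $Z_hv$ and $Z_h\psi$ and using \eqref{eq:lump}, we obtain \eqref{eq:weak} with $\norm{\phi(t)}_1\le C$.

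By \eqref{eq:weak:a}, every weak solution is weakly continuous in $\cV$. Extend $\phi$, $w$, and $f(\phi)$ by zero beyond $T$ and take Laplace transforms. Lemma \ref{lem:stab} gives $\hat\phi=\hS(\phi_0-e^{-zT}\phi(T))-\hK\widehat{f(\phi)}$, and \eqref{eq:duhamel} follows by inversion. Now \eqref{eq:weight} and Gronwall's lemma show that $\phi$ is unique. Equation \eqref{eq:weak:b} determines $w$, since $\cV$ is dense in $\cL$.

By \eqref{eq:Khat}, \eqref{eq:res:reg}, and \eqref{eq:L1}, we have
\begin{gather*}
t^{-1/4}\norm{\sS(t)\phi_0-\phi_0}+t\norm{\sS'(t)\phi_0}_1+t^{1/4}\norm{\sS(t)\phi_0}_2\le C,\\
\norm{\sK(t)g}_1+t\norm{\sK'(t)g}_1\le Ct^{-3/4}\norm{g}.
\end{gather*}
This bounds the first term in \eqref{eq:smooth}. It also gives $\norm{\phi(t)-\phi(s)}_1\le C\log(t/s)+C(t-s)^{1/4}$ for $s<t$. As $\phi$ is bounded in $\cV$, we obtain $\norm{f(\phi(t))-f(\phi(s))}\le C(1-s/t)^{1/4}$. Now write
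\[
(P*f(\phi))(t)=P_1(t)f(\phi(t))+\int_0^tP(t-s)\big[f(\phi(s))-f(\phi(t))\big]\dd s .
\]
By \eqref{eq:L1} with $\alpha=0$, the norm of this is at most $C\Lambda+C\Lambda\int_0^t(t-s)^{-1}(1-s/t)^{1/4}\dd s\le C\Lambda$. This proves \eqref{eq:conv}. The case $\widehat P=\hK$, $i=2$ completes the proof of \eqref{eq:smooth}.
\end{proof}

\begin{theorem}\label{th:xi}
Let $\phi_\xi$ and $\phi_{\xi_0}$ be the weak solutions with rates $\xi,\xi_0\in[0,\infty]$ and the same initial value $\phi_0\in\cV$. Then, for all $t\in(0,T]$,
\[
\norm{\phi_\xi(t)-\phi_{\xi_0}(t)}+t^{1/4}\norm{\phi_\xi(t)-\phi_{\xi_0}(t)}_1\le C|\sigma(\xi)-\sigma(\xi_0)| .
\]
In particular, in $L^\infty(0,T;\cL)\cap L^2(0,T;\cV)$, the limits $\xi\searrow0$ and $\xi\nearrow\infty$ are attained with the rates $O(\xi)$ and $O(1/\xi)$.
\end{theorem}
\begin{proof}
By \eqref{eq:duhamel},
\[
\phi_\xi-\phi_{\xi_0}=(\sS_\xi-\sS_{\xi_0})\phi_0-(\sK_\xi-\sK_{\xi_0})*f(\phi_\xi)-\sK_{\xi_0}*\big(f(\phi_\xi)-f(\phi_{\xi_0})\big).
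\]
Take $\vartheta=1$. The first two terms are bounded by $C|\sigma(\xi)-\sigma(\xi_0)|$ in $\norm{\cdot}_{(t)}$, by \eqref{eq:res:xi}, \eqref{eq:L1}, and \eqref{eq:conv}. We apply \eqref{eq:weight} to the third term and conclude with Gronwall's lemma.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $d\in\{2,3\}$ and let \textup{(T)}, \textup{(S)}, \textup{(P)}, and \textup{(I)} hold. Let $h$, $\tau$, and $\xi,\xi_0\in[0,\infty]$ be arbitrary. Let $\phi$ be the weak solution with rate $\xi_0$, let $\phi^+$ be computed by either scheme with rate $\xi$, and set $e:=\phi-\phi^+$ and
\[
\cE(t):=(h^2+\varepsilon_0)t^{-1/4}+\tau t^{-3/4}+\rho+|\sigma(\xi)-\sigma(\xi_0)| .
\]
Then, for all $t\in(0,T]$,
\begin{subequations}
\begin{align}
\norm{e(t)}+t^{1/4}\norm{e(t)}_1&\le C\big(h+\cE(t)\big),\label{eq:main:1}\\
\norm{e(t)}&\le C\cE(t)\qquad\text{if \textup{(P+)} holds.}\label{eq:main:0}
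\end{align}
\end{subequations}
With $\phi^0$ from Lemma \ref{lem:init}, we have $\varepsilon_0\le Ch^2$. For the original scheme, $\rho\le C\omega_d(\tau)$, with the improvements of Corollary \ref{cor:drift} for more regular data. For the relaxed scheme, $\rho$ can be omitted.
\end{theorem}
\begin{proof}
By Theorem \ref{th:xi} we may assume $\xi=\xi_0$. For $\tau>\tau_0$, both estimates hold without $\rho$, because $\norm{e}_1\le C$. So let $\tau\le\tau_0$. The statements on $\varepsilon_0$ and $\rho$ are Lemmas \ref{lem:init} and \ref{lem:drift}. Take $\vartheta=1$ for \eqref{eq:main:1} and $\vartheta=0$ for \eqref{eq:main:0}, and put
\[
y(t):=(h^2+\varepsilon_0)t^{-1/4}+\tau t^{-3/4}+\vartheta h .
\]
By \eqref{eq:duhamel} and the definition of $\tilde\phi$,
\[
e=(\sS\phi_0-\sS_h\phi^0)-(\sK-\sK_h)*f(\phi)+(\tilde\phi-\phi^+)+\sK_h*\big(g^+-f(\phi)\big).
\]
Each of the first three terms is bounded by $Cy(t)$ in $\norm{\cdot}_{(t)}$. For the first, use \eqref{eq:res:h} and \eqref{eq:L1}. For the second, use \eqref{eq:res:h} and \eqref{eq:conv}. For the third, use Lemma \ref{lem:time} with $\gamma=0$.

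In the last term we isolate the force caused by the drift,
\begin{equation}\label{eq:force}
\fd(s):=\sum_X\eta_X^kf^X(\phi(s))\qquad\text{for }s\in(t_{k-1},t_k].
\end{equation}
The remainder is
\[
g^k-f(\phi(s))-\fd(s)=\sum_X(p_X^k-1-\eta_X^k)f^X(\phi(s))+\sum_Xp_X^k\big[f_h^X(\phi^{k-1})-f^X(\phi(s))\big].
\]
The first sum is controlled by \eqref{eq:eta}. In the bracket, insert $f_h^X(u)$ and $f^X(u)$ with $u:=Z_h\phi(s)$. By \eqref{eq:SZ} and \eqref{eq:smooth},
\[
\norm{u}_1\le C,\qquad\norm{\nabla u}_{L^6(X)}\le Cs^{-1/4},\qquad\norm{\phi(s)-u}_{(s)}\le Cy(s).
\]
Lemma \ref{lem:f} gives $|f_h^X(u)-f^X(u)|_{(s)}\le Cy(s)$. This is the only place where $\vartheta=0$ requires (P+). With the Lipschitz bounds and Lemma \ref{lem:time}, we arrive at
\[
|g^k-f(\phi(s))-\fd(s)|_{(s)}\le C\big(\norm{e(s)}_{(s)}+\norm{\delta\phi^k}_{(t_k)}+y(s)\big)\le C\big(\norm{e(s)}_{(s)}+y(s)\big).
\]
Hence \eqref{eq:weight} yields
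\begin{equation}\label{eq:key}
\norm{e(t)-(\sK_h*\fd)(t)}_{(t)}\le Cy(t)+C\int_0^t(t-s)^{-3/4}\norm{e(s)}_{(s)}\dd s .
\end{equation}
Since $\norm{\fd}\le C\rho$, we have $\norm{(\sK_h*\fd)(t)}_{(t)}\le C\rho$. Gronwall's lemma gives $\norm{e(t)}_{(t)}\le C(y(t)+\rho)$.
\end{proof}

\begin{corollary}\label{cor:conv}
Under \textup{(T)}, \textup{(S)}, \textup{(P)}, and \textup{(I)}, let $(h,\tau,\xi)\to(0,0,\xi_0)$ in any manner, with $\varepsilon_0\to0$. Then $\phi^+\to\phi$ strongly in $L^p(0,T;\cV)$ for every $p<\infty$, and $w^+\rightharpoonup(\mu,\theta)$ in $L^2(0,T;\cH^1)$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:main:1} by dominated convergence. As in the proof of Lemma \ref{lem:sol}, $w^+$ is bounded in $L^2(0,T;\cH^1)$ uniformly in $\xi$, and every weak limit satisfies \eqref{eq:weak:b}. That equation determines it.
\end{proof}

\begin{remark}
Corollary \ref{cor:conv} contains \cite[Theorem 4.3]{M} without its hypotheses $h^4/\tau\to0$ and $\phi_0\in H^2(\Omega)$. It covers the initial value used in \cite[Section 5.1]{M}, which is Lipschitz continuous but not in $H^2(\Omega)$. Theorem \ref{th:xi} proves, for the continuous problem, the orders measured in \cite[Section 5.2]{M}. We have not tracked how the constants depend on $T$ or on the interface widths.
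\end{remark}

\section{Order reduction}\label{sec:lower}

Errors in $\phi$ that arise in an initial layer are smoothed by the flow. The drift is not, and it perturbs the equation at all later times. We show that this makes the rates $\tau^{3/4}$ and $\omega_d(\tau)$ sharp.

\begin{theorem}\label{th:lower}
Let $F(x)=G(x)=\frac14(x^2-1)^2+c_F$ with $c_F>0$, and fix $\xi=\xi_0\in[0,\infty]$. Let $\phi_*$ be a nonconstant affine function with $\phi_*>1/\sqrt3$ on $\overline\Omega$. Consider the original scheme with $\phi^0=\Ih\phi_0$. There are $c,C_0,\tau_*>0$ and $t_*\in(0,T)$ such that the following holds whenever $h^2\le\tau\le\tau_*$.
\begin{enumerate}
\item[(a)] For $\phi_0=\phi_*$, we have $\int_{t_*}^T\norm{e(t)}\dd t\ge c\,\tau^{3/4}$.
\item[(b)] There is $\phi_0\in C^\infty(\overline\Omega)$, depending on $\tau$, such that \textup{(I)} holds with the constant $C_0$, $\varepsilon_0\le C\tau^{3/4}$, and $\int_{t_*}^T\norm{e(t)}\dd t\ge c\,\omega_d(\tau)$.
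\end{enumerate}
\end{theorem}

Part (a) concerns one fixed initial value, which may take its values in $(-1,1)$. It shows that $3/4$ is the critical exponent under the assumptions of \cite{M}. Part (b) says that $\omega_d$ is the best rate that holds uniformly on bounded subsets of $\cV$.

\begin{proof}
Put $(\omega,\gamma,Y):=(\tau^{3/4},\frac12,\Gamma)$ in case (a) and $(\omega,\gamma,Y):=(\omega_d(\tau),0,\Omega)$ in case (b). Let $\ell:=\epsilon\tau^{1/4}$ with a small $\epsilon>0$, which is fixed in Step 1. Until then, constants $C$ do not depend on $\epsilon$. The symbol $o(\cdot)$ refers to $\tau\to0$ for fixed $\epsilon$; note that $h/\ell=o(1)$. We let $\chi$ be a smooth cutoff function with $0\le\chi\le1$, equal to one on the ball $B_1$ and supported in $B_2$.

In case (b), take an interior point of $\Omega$ as the origin and set
\[
\psi_\lambda:=\lambda^{1-d/2}\chi(\cdot/\lambda),\qquad \phi_0:=\phi_*+\psi_\ell+k_*^{-1/2}\sum_{k=2}^{k_*+1}\psi_{2^k\ell},
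\]
where $k_*:=1$ if $d=3$, and $k_*:=\lfloor\frac12\log_2(1/\ell)\rfloor$ if $d=2$. The gradients of the bumps are supported in disjoint annuli, and $c_\chi:=\norm{\nabla\psi_\lambda}_{L^2}^2$ does not depend on $\lambda$. Hence
\[
\norm{\phi_0}_1\le C,\qquad\norm{\phi_0}_2\le C/\ell,\qquad\norm{\phi_0-\phi_*}=o(1).
\]
It follows that $\norm{\phi_0-\phi^0}_1=o(1)$ and $\varepsilon_0\le Ch^2/\ell\le C\epsilon^{-1}\tau^{3/4}$. In case (a), $\phi^0=\phi_0$, and \eqref{eq:incr} holds with $\gamma=1/2$. In both cases,
\begin{equation}\label{eq:small}
\rho\le C\omega,\qquad h^2+\varepsilon_0+\tau=o(\omega).
\end{equation}

\emph{Step 1: The first increment is large.} The pair $(\delta\phi^1,w^1)$ solves the $\cB_h$-problem with $z=1/\tau$ and $L(\Psi)=-a(\phi^0,\psi)-g^1(\psi)$. Here $\kappa h=o(1)$, so Lemma \ref{lem:stab} and \eqref{eq:Igamma} give $\norm{\delta\phi^1}_1+\tau^{1/4}\norm{w^1}\le C\tau^{\gamma/4}$. Testing \eqref{eq:scheme:b} with $Z_h\psi$, we obtain for smooth $\psi$
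\begin{equation}\label{eq:first}
|a(\phi^0,\psi)+a(\delta\phi^1,\psi)|\le C\tau^{(\gamma-1)/4}\norm{\psi}+Ch\norm{\psi}_2 .
\end{equation}

In case (b), take $\psi=\psi_\ell$. Then $a(\phi^0,\psi)=c_\chi+o(1)$, and the right-hand side of \eqref{eq:first} is at most $C\epsilon+o(1)$. We fix $\epsilon$ so small that, for small $\tau$,
\[
c_\chi/2\le\Big|\int_\Omega\delta\phi^1\Delta\psi_\ell\Big|\le C\ell^{-1}\norm{\delta\phi^1}_{L^2(B_{2\ell})}.
\]
On $B_{4\ell}$ we have $|\phi_0|^2\ge ck_*\ell^{2-d}$. Therefore,
\begin{equation}\label{eq:first:b}
\int_\Omega\Ih\{|\phi^0|^2|\delta\phi^1|^2\}\ge ck_*\ell^{4-d}\ge c\,\omega .
\end{equation}

In case (a), there is an edge (a vertex if $d=2$) at which the outer conormals $\nu_1,\nu_2$ of the two adjacent faces satisfy $\nabla\phi_*\cdot(\nu_1+\nu_2)\ne0$. Otherwise, integration by parts on the faces would give $\int_\Gamma|\nG\phi_*|^2=0$, and $\phi_*$ would be constant. In coordinates $(x_\parallel,x_\perp)$ along and across this edge, take $\psi:=\zeta(x_\parallel)\chi(x_\perp/\ell)$. Here $\zeta\ge0$ is a fixed nonzero smooth function supported inside the edge, and $\zeta=1$ if $d=2$. Then
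\[
\norm{\psi}\le C\ell^{1/2},\quad\norm{\psi}_2\le C\ell^{-3/2},\quad\norm{\nabla\psi}_{L^2(\Omega)}\le C,\quad\norm{\nabla\psi}_{L^1(\Omega)}\le C\ell .
\]
So $a(\phi^0,\psi)=c_*+o(1)$ with a constant $c_*\ne0$, and the right-hand side of \eqref{eq:first} is at most $C\epsilon^{1/2}+o(1)$. The bulk part of $a(\delta\phi^1,\psi)$ is $O(\tau^{1/8})$. The conormal derivatives of $\psi$ vanish on the boundary of each face, so the surface part is at most $C\ell^{-3/2}\norm{\delta\phi^1}_{L^2(\Gamma)}$. Fixing $\epsilon$ small, we obtain
\begin{equation}\label{eq:first:a}
\norm{\delta\phi^1}_{L^2(\Gamma)}^2\ge c\ell^3\ge c\,\omega .
\end{equation}

\emph{Step 2: The drift persists.} We claim that
\begin{equation}\label{eq:persist}
\eta_Y^n\le-c\,\omega\qquad\text{for }n=1,\dots,N .
\end{equation}
For our potential,
\begin{equation}\label{eq:taylor}
F(x+y)-F(x)-F'(x)y=\big(\tfrac32x^2+xy+\tfrac14y^2-\tfrac12\big)y^2\ge\tfrac12(x^2-1)y^2 .
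\end{equation}
In case (b), we sum \eqref{eq:drift} and use \eqref{eq:taylor}, \eqref{eq:first:b}, and \eqref{eq:energy}. This gives
\[
R_\Omega^n-r_\Omega^n\ge c\,\omega-C\sum_k\norm{\delta\phi^k}^2\ge c\,\omega-C\tau^{1/2},
\]
and \eqref{eq:persist} follows.

In case (a), $3\phi_*^2-1\ge c$. By Young's inequality, the bracket in \eqref{eq:taylor} is at least $c-C|x-\phi_*|^2-C|x+y-\phi_*|^2$. With $\norm{v}_{L^4(\Gamma)}^2\le C\norm{v}\norm{v}_1$ and \eqref{eq:incr}, we get
\begin{equation}\label{eq:Qlower}
Q_\Gamma^k\ge c\norm{\delta\phi^k}_{L^2(\Gamma)}^2-Ct_k^{1/2}\tau^2t_k^{-3/2}=c\norm{\delta\phi^k}_{L^2(\Gamma)}^2-C\tau^2t_k^{-1}.
\end{equation}
It remains to bound the square in \eqref{eq:drift}. By \eqref{eq:lip} and \eqref{eq:incr},
\[
|R_\Gamma^k-R_\Gamma^{k-1}|\le C|f_h^\Gamma(\phi^0)(\delta\phi^k)|+C\tau t_k^{-1/2}.
\]
Let $\lambda:=\tau^{1/8}\ge h$ and $\chi_\lambda:=\max\{0,1-\operatorname{dist}(\cdot,\Gamma)/\lambda\}$. The pair $v:=\beta M\Ih\{\chi_\lambda G'(\phi_*)\}$ satisfies
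\[
jv=0,\qquad v_\Gamma=\Ih G'(\phi^0),\qquad\norm{v_\Omega}_{L^2}^2\le C\lambda,\qquad a(v,v)\le C/\lambda .
\]
Using it in \eqref{eq:scheme:a} gives $|f_h^\Gamma(\phi^0)(\delta\phi^k)|^2\le C\lambda\norm{\delta\phi^k}^2+C\lambda^{-1}\tau D^k$. Since $\sum_k\norm{\delta\phi^k}^2\le C\tau^{3/4}$ by \eqref{eq:incr}, we obtain $\sum_k|R_\Gamma^k-R_\Gamma^{k-1}|^2\le C\tau^{7/8}$. Together with \eqref{eq:drift}, \eqref{eq:Qlower}, and \eqref{eq:first:a}, this shows $R_\Gamma^n-r_\Gamma^n\ge c\,\omega-C\tau^{7/8}$. Again \eqref{eq:persist} follows.

\emph{Step 3: The drift is visible in $\phi$.} As $F'$ is strictly increasing on the range of $\phi_*$, the pairs $(1,0)$, $(0,1)$, $f^\Omega(\phi_*)$, and $f^\Gamma(\phi_*)$ are linearly independent. Since $\cD$ is dense in $\cL$, there is $\psi_*\in\cD$ with $(f^Y(\phi_*),\psi_*)=1$ which is orthogonal to the other three pairs. By \eqref{eq:smooth}, $\norm{\phi(s)-\phi_*}\le Cs^{1/4}+o(1)$. Thus \eqref{eq:force}, \eqref{eq:small}, and \eqref{eq:persist} give
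\begin{equation}\label{eq:sign}
(\fd(s),\psi_*)\le-c\,\omega+C\omega\big(s^{1/4}+o(1)\big)\le-\tfrac c2\omega\qquad\text{for }0<s\le T_1,
\end{equation}
where $T_1\in(0,T]$ does not depend on $h$ or $\tau$.

The kernel of $b_\xi$ consists of pairs of constants. So there is $v_*\in\cW_\xi$ with $b_\xi(v_*,\cdot)=(\psi_*,\cdot)$ on $\cW_\xi$. Let $y_*\in\cL$ represent $A\psi_*$. Testing the definition of $\hK g$ with $\Psi=(\psi_*,-zv_*)$ gives $(\hK g,zv_*+y_*)=(g,\psi_*)$. In the time domain, $u:=\sK*\fd$ therefore satisfies
\[
(u(t),v_*)+\int_0^t(u,y_*)\dd s=\int_0^t(\fd,\psi_*)\dd s .
\]
Integrating over $(0,T_1)$ and using \eqref{eq:sign}, we find $\int_0^T\norm{\sK*\fd}\dd t\ge c\,\omega$.

By \eqref{eq:Khat}, \eqref{eq:res:h}, and \eqref{eq:L1}, the norm of $(\sK-\sK_h)(t)$ on $\cL$ is at most $C\min\{h^2/t,t^{-1/2}\}\le Cht^{-3/4}$. Hence $\norm{(\sK-\sK_h)*\fd}\le Ch\omega=o(\omega)$. We integrate \eqref{eq:key} with $\vartheta=0$ and use \eqref{eq:small} to obtain
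\[
c\,\omega\le C\int_0^T\norm{e}\dd t+o(\omega).
\]
Finally, \eqref{eq:main:0} shows that $(0,t_*)$ contributes at most $Ct_*\omega+o(\omega)$ to this integral. Choosing first $t_*$ and then $\tau_*$ small completes the proof.
\end{proof}

\end{document}
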